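\documentclass{article}

\usepackage[centertags]{amsmath}
\usepackage{amsfonts,amssymb,amsthm,amscd}
\usepackage{hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\lrar}{\longrightarrow}
\newcommand{\wtl}{\widetilde}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\op}{\mathrm{op}}

\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Form}{Form}
\DeclareMathOperator{\Free}{Free}
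\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Tang}{Tang}
\DeclareMathOperator{\Bord}{Bord}
\DeclareMathOperator{\PSh}{PSh}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{The Equivariant Cobordism Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Harpaz proved in~\cite{har} that the oriented $1$-dimensional cobordism $\infty$-category is freely generated by a dualizable object. We prove a genuinely equivariant version, in which the cobordisms carry group actions with arbitrary isotropy and the target has norm functors. For a finite group and any tangential structure, field theories are classified by non-degenerate forms defined on norms. For compact Lie groups of positive dimension this fails, and we determine the missing data. We also prove the equivariant $1$-dimensional tangle hypothesis in every orthogonal representation of a finite group. Finally, we show that Lurie's cobordism hypothesis with singularities implies an equivariant cobordism hypothesis in every dimension.
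\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a compact Lie group. Write $\Span_G$ for the $\infty$-category whose objects are the finite disjoint unions of $G$-orbits, and whose morphisms are the spans $U \leftarrow U' \to U''$ in which the right leg is a finite covering (empty fibers are allowed). A \textbf{$G$-symmetric monoidal $\infty$-category} is a functor
$$ \D: \Span_G \lrar \Cat $$
to $\infty$-categories which preserves finite products. It provides a symmetric monoidal $\infty$-category $\D^H = \D(G/H)$ for each closed subgroup $H$, together with symmetric monoidal restriction functors $f^*$ and norm functors $\pi_\otimes$. For finite $G$ this notion is studied in~\cite{hh}, \cite{bh} and~\cite{ns}, the basic example being genuine $G$-spectra. We denote mapping spaces between such functors by $\Map^\otimes_G$.

Cobordisms give another example. A \textbf{tangential structure} is a $G \times O(1)$-CW complex $\Theta$ on which $O(1)$ acts freely, and a $\Theta$-structure on an equivariant line bundle is an equivariant map from its sphere bundle to $\Theta$. Let $\B^\Theta(U)$ be the $\infty$-category whose morphisms are the smooth $G$-equivariant bundles of $1$-dimensional cobordisms over $U$, with a $\Theta$-structure on the vertical tangent bundle. Its objects are the finite $G$-coverings of $U$ equipped with a $G$-map to $\Theta$. Thus $\B^\Theta(G/H)$ is the cobordism $\infty$-category of $H$-manifolds with $\Theta$-structure, considered for finite groups by Galatius and Sz\H{u}cs~\cite{gs}.

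Bundles can be pulled back along any map, and pushed forward along a finite covering by composing the projections. This makes $\B^\Theta$ a $G$-symmetric monoidal $\infty$-category. (For the coherence, work in each degree of the nerve and allow all maps of bundles which send each component of each fiber diffeomorphically onto a component. Push-forward is then left adjoint to pullback and satisfies base change, so the unfurling construction of~\cite{bar} applies.)

When $G$ is trivial and $\Theta = O(1)$, the main theorem of~\cite{har} identifies $\Map^\otimes(\B^\Theta,\D)$ with the space of dualizable objects of $\D$. This is the $1$-dimensional case of the cobordism hypothesis of~\cite{bd} and~\cite{lur1}. In the presence of a group a $1$-manifold may have \textbf{mirror points}, that is, points whose stabilizer reverses the tangent line. To account for them we need a finer structure on the space of dualizable objects.

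Let $\OO$ be the $\infty$-category of $G \times O(1)$-orbits on which $O(1)$ acts freely. Its objects are the equivariant double coverings $\pi: \wtl{O} \to O$ of $G$-orbits. By Elmendorf's theorem a tangential structure is the same as a presheaf on $\OO$.

\begin{define}
A \textbf{form} in $\D$ over $\pi: \wtl{O} \to O$ consists of an object $x \in \D(\wtl{O})$ and a morphism $q: \pi_\otimes x \to 1$ in $\D(O)$. It is \textbf{non-degenerate} if the pairing
$$ \pi^*q: x \otimes \tau^*x \lrar 1 $$
is perfect, i.e. is the evaluation of a duality. Here $\tau$ is the deck transformation. The spaces of forms and of non-degenerate forms define presheaves $\Form(\D) \supseteq \wtl{\D}$ on $\OO$.
\end{define}

The value of $\wtl{\D}$ on the trivial covering of $G/H$ is the space of perfect pairings in $\D^H$, or equivalently the space of dualizable objects of $\D^H$.

A map $\wtl{O} \to \Theta$ determines a tautological non-degenerate form in $\B^\Theta$. Its object is the one-point bundle over $\wtl{O}$. The norm of this object is the bundle $\wtl{O} \to O$, and $q$ is the associated bundle of segments, regarded as a cobordism to the empty manifold. We call such a cobordism a \textbf{cap}. Applying a field theory to the tautological forms defines the evaluation map in our first result.

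\begin{thm}[Equivariant Cobordism Hypothesis]\label{main}
Let $G$ be a finite group. For every tangential structure $\Theta$ and every $G$-symmetric monoidal $\infty$-category $\D$, evaluation is an equivalence
$$ \Map^\otimes_G(\B^\Theta,\D) \stackrel{\simeq}{\lrar} \Map_{\PSh(\OO)}(\Theta,\wtl{\D}). $$
\end{thm}

\begin{rem}
For $\Theta = O(1)$ with trivial $G$-action, the theorem says that oriented equivariant cobordisms are freely generated by one dualizable object at the level $G/G$. For $G = 1$ this is the theorem of~\cite{har}.

If instead $G = C_2$ acts on $\Theta = O(1)$ by the sign, a field theory is an object $x$ of the underlying $\infty$-category with a non-degenerate map from its norm to the unit of $\D^{C_2}$. In general this is more than a symmetric self-duality of $x$. For genuine $C_2$-spectra one obtains the Poincar\'e objects for the universal Poincar\'e structure of~\cite{cdh}.
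\end{rem}

The finiteness of $G$ cannot be dropped, because a circle can be a single orbit of a Lie group. This turns out to be the only obstruction. Let $\B^{\Theta,\fin} \subseteq \B^\Theta$ consist, at the level $G/H$, of the cobordisms all of whose $H$-orbits are finite. The endomorphisms of the unit of $\D$ form a $G$-space $\End_\D(1)$. Let $\Lambda \subseteq \End_{\B^\Theta}(1)$ be the $G$-space of circles, and let $\Lambda^{\fin} \subseteq \Lambda$ be the part lying in $\B^{\Theta,\fin}$. Here $G$-spaces are regarded as presheaves on orbits, so that $\Lambda^H$ is the moduli space of circles with an $H$-action and a $\Theta$-structure.

\begin{thm}[Equivariant Cobordism Hypothesis - Lie Groups]\label{lie}
For every compact Lie group $G$, every $\Theta$ and every $\D$, evaluation is an equivalence $\Map^\otimes_G(\B^{\Theta,\fin},\D) \simeq \Map(\Theta,\wtl{\D})$, and the resulting square
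$$ \begin{CD}
\Map^\otimes_G(\B^\Theta,\D) @>>> \Map_G(\Lambda,\End_\D(1)) \\
@VVV @VVV \\
\Map(\Theta,\wtl{\D}) @>>> \Map_G(\Lambda^{\fin},\End_\D(1))
\end{CD} $$
is cartesian. For oriented cobordisms, the left vertical map is an equivalence for all $\D$ with duals if and only if $G$ is finite.
\end{thm}

Ayala and Francis~\cite{af2} strengthened the $1$-dimensional cobordism hypothesis by allowing the target to be only $\EE_n$-monoidal. We prove the equivariant form of their theorem as well. Let $V$ be a finite dimensional orthogonal representation of a finite group $G$. The framed tangles in $V \times [0,1]$ form an $\EE_V$-monoidal $G$-$\infty$-category $\Tang(V)$, defined in \S\ref{s-tangles}. If $\R$ is any $\EE_V$-monoidal $G$-$\infty$-category, each unit vector $v \in V^H$ determines a monoidal structure $\otimes_v$ on $\R^H$. Call an object of a monoidal $\infty$-category \textbf{rigid} if all of its iterated left and right duals exist.

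\begin{thm}[Equivariant Tangle Hypothesis]\label{tangle}
Evaluation at the origin of $V$ identifies the space of $\EE_V$-monoidal $G$-functors $\Tang(V) \to \R$ with the space of those objects of $\R^G$ which are rigid in $(\R^H,\otimes_v)$ for every subgroup $H$ and every unit vector $v \in V^H$.
\end{thm}

There is no assumption on $V$. In particular, a cyclic group rotating the plane is allowed, and in this case the invariant closed tangles are the periodic links in $\RR^3$.

One would like an analogue of Theorem~\ref{main} in every dimension. We do not prove this from first principles, but we reduce it to a non-equivariant theorem of~\cite{lur1}, recalled below as Theorem~\ref{sing}. The published proof of that theorem is a sketch, and none of the preceding results depends on it. Let $\OO_n$ be the $\infty$-category of $G \times O(n)$-orbits on which $O(n)$ acts freely. These are the spaces $G \times_H \Fr(V)$, where $\Fr(V)$ is the space of orthonormal frames in an $n$-dimensional representation $V$ of $H$. A presheaf $\Theta$ on $\OO_n$ determines a $G$-symmetric monoidal $(\infty,n)$-category $\B_n^\Theta$ of equivariant cobordisms with corners, in the same way as above.

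\begin{thm}[Equivariant Cobordism Hypothesis - Dimension $n$]\label{higher}
Assume Theorem~\ref{sing} in dimension $n$. Let $G$ be finite and let $\D$ be a $G$-symmetric monoidal $(\infty,n)$-category such that each $\D^H$ has duals. Then there is a presheaf $\wtl{\D}$ on $\OO_n$ with a natural equivalence
$$ \Map^\otimes_G(\B^\Theta_n,\D) \simeq \Map_{\PSh(\OO_n)}(\Theta,\wtl{\D}). $$
Its value $\wtl{\D}(H,V)$ on $G \times_H \Fr(V)$ is described as follows.
\begin{enumerate}
\item If $V$ is trivial then $\wtl{\D}(H,V)$ is the space of objects of $\D^H$.
\item Suppose that $V' = V/V^H$ has dimension $k > 0$. A point $Z$ of the limit $\lim_{H/L} \wtl{\D}(L,V)$, taken over the orbits with $L \neq H$, has a value on the sphere $S(V')$ at the level $H$, and values on the disc $D(V')$ at the levels $L \neq H$. The fiber of $\wtl{\D}(H,V)$ over $Z$ is the space of $k$-morphisms $1 \to Z(S(V'))$ in $\D^H$ together with a coherent identification of their restrictions to the proper subgroups with $Z(D(V'))$.
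\end{enumerate}
\end{thm}

Let us place these results among earlier ones. Without a group, the $1$-dimensional theorem has been extended to more general generators by Barkan and Steinebrunner (see~\cite{ste}) and by Ramzi~\cite{ram}. In higher dimensions see~\cite{lur1}, \cite{gp} and, for singularities, \cite{mas}. With a finite group, Galatius and Sz\H{u}cs~\cite{gs} determined the classifying space of the cobordism category, which governs the invertible theories. We know of no earlier universal property for the equivariant cobordism or tangle categories themselves.

For Theorems~\ref{main} and~\ref{lie} we follow~\cite{lur1} and~\cite{har} in passing through an intermediate category.

\begin{define}
Let $\B^{\Theta,\ev} \subseteq \B^{\Theta,\fin}$ consist of the cobordisms in which every component meets the incoming boundary.
\end{define}

The tautological forms lie in $\B^{\Theta,\ev}$, and they generate it freely:

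\begin{lem}\label{ev}
For every compact Lie group $G$, evaluation is an equivalence
$$ \Map^\otimes_G(\B^{\Theta,\ev},\D) \simeq \Map(\Theta,\Form(\D)). $$
\end{lem}

Call a functor $\B^{\Theta,\ev} \to \D$ \textbf{non-degenerate} if the corresponding map lands in $\wtl{\D}$. Theorem~\ref{main} and the first assertion of Theorem~\ref{lie} then come down to the following statement.

\begin{thm}[Equivariant Cobordism Hypothesis - Last Step]\label{last}
Let $G$ be a compact Lie group and $\varphi: \B^{\Theta,\ev} \to \D$ a $G$-symmetric monoidal functor. The space of extensions of $\varphi$ to $\B^{\Theta,\fin}$ is contractible if $\varphi$ is non-degenerate, and is empty otherwise.
\end{thm}

In \S\ref{s-structures} we treat the trivial group with an arbitrary tangential structure, starting from the results of~\cite{har}. In \S\ref{s-equivariant} we decompose equivariant cobordisms by orbit type, and prove Lemma~\ref{ev} and Theorems~\ref{last} and~\ref{lie}. Theorem~\ref{tangle} is proved in \S\ref{s-tangles}, starting from the theorem of~\cite{af2}, and Theorem~\ref{higher} in \S\ref{s-higher}.

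\section{The Last Step with Tangential Structures}\label{s-structures}

All limits and colimits are meant in the homotopical sense, and we enlarge the universe so that our targets are small. We write $\Cat^\otimes$ for the $\infty$-category of symmetric monoidal $\infty$-categories, and $\Sym$ for free commutative algebras. We will need two formulas for freely adjoined morphisms; compare~\cite{bia} for results of this kind.

\begin{lem}\label{adjoin}
Let $\CC$ be a symmetric monoidal $\infty$-category.
\begin{enumerate}
\item Let $T$ be a space with a map $t: T \to \CC$, and let $\CC[T] \in \Cat^\otimes$ be obtained by freely adjoining a $T$-indexed family of morphisms $t(s) \to 1$. Then
$$ \Map_{\CC[T]}(x,y) \simeq \coprod_{m \geq 0} \Big( \colim_{s \in T^m} \Map_\CC\big(x, y \otimes t(s_1) \otimes \dots \otimes t(s_m)\big) \Big)_{h\Sigma_m}. $$
\item Let $\partial: \E \to \CC$ be a symmetric monoidal functor, and let $\Cone(\partial) \in \Cat^\otimes$ be obtained from $\CC$ by freely adjoining a monoidal transformation from the constant functor $1$ to $\partial$. Then
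$$ \Map_{\Cone(\partial)}(x,y) \simeq \colim_{E \in \E^{\op}} \Map_\CC(x \otimes \partial E, y). $$
\end{enumerate}
In both cases the functor from $\CC$ is essentially surjective, and the equivalence is given by composing with the adjoined morphisms.
\end{lem}

\begin{proof}
Give $\PSh(\CC)$ the Day convolution, and denote the representable presheaves by $h_x$. For a commutative algebra $R$ in $\PSh(\CC)$, let $\CC_R \subseteq \Mod_R$ be the full symmetric monoidal subcategory on the modules $R \otimes h_x$. Its mapping spaces are $(R \otimes h_y)(x)$. The functors corepresented by these modules preserve colimits and are jointly conservative. Hence $\PSh(\CC_R) \simeq \Mod_R$.

Let $\varphi: \CC \to \D$ be symmetric monoidal. By the universal property of module categories~\cite[\S 4.8.5]{lur2}, colimit preserving symmetric monoidal functors $\Mod_R \to \PSh(\D)$ under $\PSh(\CC)$ correspond to algebra maps
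$$ R \lrar \Map_\D(\varphi(-),1). $$
Such a functor sends $R \otimes h_x$ to $h_{\varphi(x)}$. It is therefore the same as an extension of $\varphi$ to $\CC_R$.

Taking $R = \Sym(\colim_T h_{t(s)})$ gives (1). For (2), apply the construction to $\CC^{\op}$ and to the left Kan extension along $\partial$ of the terminal functor on $\E$. The underlying functor of this algebra is $\colim_{E \in \E^{\op}} \Map_\CC(\partial E,-)$. By adjunction, an algebra map from it to $\Map_\D(1,\varphi(-))$ is a monoidal transformation $1 \to \varphi\partial$.
\end{proof}

For the rest of this section $G$ is trivial, so a tangential structure is just a space $\Xi$ with an action of $O(1)$. For a segment or a circle $W$, let $\F_W$ be the $\infty$-category whose objects are the embeddings into $W$ of non-empty finite unions of segments, and whose morphisms are the $\pi_0$-surjective embeddings together with an isotopy over $W$. We use the following two results.

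\begin{thm}[Harpaz {\cite[Theorem 1.7 and the proof of Theorem 2.11]{har}}]\label{harpaz}
\
\begin{enumerate}
\item Theorem~\ref{last} holds for $G = 1$ and $\Theta = O(1)$.
\item The $\infty$-categories $\F_W$ are weakly contractible.
\end{enumerate}
\end{thm}

In~\cite{har} the target is assumed to have duals. The general case of (1) follows by passing to the full subcategory of dualizable objects.

The next statement is a form of the case $n=1$ of~\cite[Theorem 2.4.18]{lur1}. We include a derivation from Theorem~\ref{harpaz}, so as not to depend on the sketch given there.

\begin{prop}\label{structured}
Theorem~\ref{last} holds for $G = 1$ and every $\Xi$.
\end{prop}

\begin{proof}
Let $\E^\Xi$ be the full subcategory of $\B^{\Xi,\ev} \times_{\B^\Xi} (\B^\Xi)_{\emptyset/}$ on the cobordisms $E: \emptyset \to \partial E$ which are finite unions of segments. Let $\CC^\Xi$ be the cone of $\partial: \E^\Xi \to \B^{\Xi,\ev}$. The cobordisms $E$ themselves determine a symmetric monoidal functor
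$$ p: \CC^\Xi \lrar \B^\Xi. $$

We first compute the fiber of $p$ over a morphism $W: Y \to Y'$. By Lemma~\ref{adjoin} it is the classifying space of the $\infty$-category of decompositions $W \simeq W' \circ (\mathrm{Id}_Y \sqcup E)$ with $E \in \E^\Xi$ and $W'$ in $\B^{\Xi,\ev}$. By isotopy extension, such a decomposition amounts to an embedding of $E$ into the interior of $W$, the $\Xi$-structures being induced from $W$. The condition on $W'$ says that $E$ meets every component of $W$ which has no incoming boundary. The morphisms are the $\pi_0$-surjective embeddings over $W$. This $\infty$-category is thus a product over the components $W_0$ of $W$. The factor is $\F_{W_0} \sqcup \{\emptyset\}$ if $W_0$ has incoming boundary, and $\F_{W_0}$ otherwise.

By Theorem~\ref{harpaz}(2), a morphism of $\CC^\Xi$ is therefore a cobordism with a set of \textbf{marked} components, which includes all components without incoming boundary. A component of a composite is marked when one of its pieces is.

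Let $\epsilon_Y$ be the identity cobordism of $Y$ with all components marked. Precomposition with $\epsilon_Y$ marks every component. Hence
$$ \Map_{\B^\Xi}(Y,p(-)) \simeq \colim\Big( \Map_{\CC^\Xi}(Y,-) \stackrel{\epsilon_Y^*}{\lrar} \Map_{\CC^\Xi}(Y,-) \stackrel{\epsilon_Y^*}{\lrar} \cdots \Big). $$
If a space valued functor $F$ on $\CC^\Xi$ inverts all $\epsilon_Y$, this formula shows that its right Kan extension satisfies $p^*p_*F \simeq F$. As $p^*$ is conservative, it follows that $p^*$ is fully faithful and that its image consists of these functors $F$. Since $p$ is essentially surjective, it is the localization at the $\epsilon_Y$. The morphisms inverted by $p$ are closed under tensor products, so $p$ is also a localization in $\Cat^\otimes$, by~\cite[Proposition 4.1.7.4]{lur2}. We conclude that $\Map^\otimes(\B^\Xi,\D)$ is the union of those components of
$$ \Map^\otimes(\CC^\Xi,\D) = \Map^\otimes(\B^{\Xi,\ev},\D) \times_{\Map^\otimes(\E^\Xi,\D)} \Map^\otimes(\E^\Xi,\D_{1/}) $$
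on which $\epsilon_y$ is inverted for each point $y \in \Xi$.

We now let $\Xi$ vary. In the nerves of both $\B^{\Xi,\ev}$ and $\E^\Xi$, the space of $r$-simplices is the free commutative monoid on the simplices whose total manifold is connected. This manifold is always a point or a segment, so its space of $\Xi$-structures is a copy of $\Xi$. Hence the two nerves, as simplicial commutative monoids, preserve colimits in $\Xi$. The nerve is fully faithful, so the same holds for $\B^{\Xi,\ev}$ and $\E^\Xi$ in $\Cat^\otimes$.

Write $\Xi$ as a colimit of copies of $O(1)$. Invertibility of the $\epsilon_y$ can be tested on these copies. So the restriction map
$$ \Map^\otimes(\B^\Xi,\D) \lrar \Map^\otimes(\B^{\Xi,\ev},\D) $$
is a limit of copies of the restriction map for $O(1)$. By Theorem~\ref{harpaz}(1) each of these is the inclusion of the non-degenerate components, and hence so is their limit.
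\end{proof}

\section{From Non-Equivariant to Equivariant Cobordism Hypothesis}\label{s-equivariant}

Let $G$ be a compact Lie group. For $U \in \Span_G$ and a $G$-space $X$, let $P(U,X)$ be the space of diagrams $X \leftarrow O \to U$ in which $O$ is an orbit and $O \to U$ is a finite covering. Explicitly,
\begin{equation}\label{split}
P(G/H,X) \simeq \coprod_{(L)} (X^L)_{h(N_HL/L)},
\end{equation}
where $L$ runs over the conjugacy classes of closed subgroups of finite index in $H$. In particular $P(U,-)$ preserves colimits. A \textbf{$G$-$\infty$-category} is a presheaf of $\infty$-categories on $G$-orbits. Let $\Free$ be the left adjoint of the forgetful functor from $G$-symmetric monoidal $\infty$-categories to $G$-$\infty$-categories. The following is a form of the tom Dieck splitting.

\begin{lem}\label{free}
For each $U$ the functor $\D \mapsto \D(U) \in \Cat^\otimes$ preserves colimits. For a $G$-space $X$ and an $\infty$-category $\K$ there is a natural equivalence
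$$ \Free(X \times \K)(U) \simeq \Sym(P(U,X) \times \K). $$
\end{lem}

\begin{proof}
Both $\Span_G$ and $\Cat^\otimes$ are semiadditive. A $G$-symmetric monoidal $\infty$-category is therefore the same as a functor $\Span_G \to \Cat^\otimes$ which preserves finite coproducts. Such functors are closed under pointwise colimits.

Both sides of the formula now preserve colimits in $X$, so we may assume that $X$ is an orbit. For $\K = *$ the left side is $\Map_{\Span_G}(X,U)$ by Yoneda's lemma. Decomposing the middle term of a span into orbits identifies it with $\Sym(P(U,X))$. For general $\K$, apply pointwise the left adjoint of the functor $\Map(\K,-)$ from $\Cat^\otimes$ to commutative monoids in spaces. This left adjoint preserves finite sums and sends $\Sym(P)$ to $\Sym(P \times \K)$.
\end{proof}

Fix a tangential structure $\Theta$ and put $X = \Theta/O(1)$.

\begin{proof}[Proof of Lemma~\ref{ev}]
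Suppose first that $\Theta$ is an object of $\OO$. By the definition of a form, the functor $\D \mapsto \Map(\Theta,\Form(\D))$ is corepresented by the pushout
$$ F(\Theta) = \Free(\Theta) \coprod_{\Free(X \times \partial\Delta^1)} \Free(X \times \Delta^1), $$
where the two ends of $\Delta^1$ are sent to the norm of the generator and to the unit. The $G$-spaces $\Theta$ and $X$ preserve colimits as functors of $\Theta \in \PSh(\OO)$, so the same description holds for every $\Theta$. We must show that the functor $F(\Theta) \to \B^{\Theta,\ev}$ defined by the tautological forms is an equivalence.

By Lemma~\ref{free}, and in the notation of Lemma~\ref{adjoin}(1),
$$ F(\Theta)(U) \simeq \Sym(P(U,\Theta))[P(U,X)]. $$
The morphism indexed by $X \leftarrow O \to U$ has source $O \times_X \Theta$. Now $\Sym(P(U,\Theta))$ is the space of objects of $\B^\Theta(U)$. Moreover $P(U,X)$ is the moduli space of caps over $U$ with connected quotient by $G$. Indeed, invariant fiberwise metrics form a non-empty convex set, so an equivariant bundle of segments over $O$ is the disc bundle of a line bundle in an essentially unique way. A line bundle over $O$ with a $\Theta$-structure is the same as a map $O \to X$.

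A morphism $Y \to Y'$ of $\B^{\Theta,\ev}(U)$ consists of the cylinder on $Y'$, a finite unordered collection of such caps, and an identification of the total incoming boundary with $Y$. This agrees with the formula of Lemma~\ref{adjoin}(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{last}]
The tautological forms are non-degenerate in $\B^{\Theta,\fin}$, so a functor which extends is non-degenerate. For the converse we begin by working at a single level $U = G/H$. Let
$$ \B' \subseteq \B^{\Theta,\fin}(U), \qquad \B'^{\ev} \subseteq \B^{\Theta,\ev}(U) $$
be the subcategories of cobordisms without mirror points.

On a cobordism $W$ in $\B'$ the stabilizer of a point acts trivially near that point, so the stabilizer is locally constant. Let $W_L$ be the part with stabilizer exactly $L$. Then
$$ W = \coprod_{(L)} H \times_{N_HL} W_L, $$
and the finite group $N_HL/L$ acts freely on $W_L$. A $\Theta$-structure on $W$ consists of $(N_HL/L) \times O(1)$-equivariant maps from the tangent sphere bundles of the $W_L$ to the spaces $\Theta^L$. By covering theory, the $H$-manifold $W$ with its $\Theta$-structure is thus equivalent to the $1$-manifold $W/H$ with a structure given by the $O(1)$-space
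$$ \Xi = \coprod_{(L)} (\Theta^L)_{h(N_HL/L)} \simeq P(U,\Theta). $$
This holds in families and is compatible with gluing and with disjoint unions. Therefore it identifies the inclusion $\B'^{\ev} \to \B'$ with $\B^{\Xi,\ev} \to \B^\Xi$.

Next we restore the mirror points. Let $T \subseteq P(U,X)$ be the union of the components on which $O \times_X \Theta \to O$ is a non-trivial equivariant covering. These are the caps whose midpoints are mirror points. We claim that
\begin{equation}\label{mirrors}
\B'[T] \simeq \B^{\Theta,\fin}(U), \qquad \B'^{\ev}[T] \simeq \B^{\Theta,\ev}(U).
\end{equation}
By Lemma~\ref{adjoin}(1), the fiber of the first functor over a cobordism $W$ is the space of ways to cut a collection of caps of type $T$ out of $W$ so that no mirror point remains. Each such cap contains exactly one orbit of mirror points. So the fiber is the space of invariant tubular neighborhoods of the finite set of mirror points, which is contractible.

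The same argument applies to the second functor, once we know that $W$ lies in $\B^{\Theta,\ev}(U)$ if and only if the complement of these neighborhoods lies in $\B'^{\ev}$. One implication is clear. For the other, a segment with a mirror point has its two ends exchanged by a reflection. If one end is incoming then both are, and removing the middle leaves two segments which each have an incoming end. This proves~\eqref{mirrors}.

It follows that $\B^{\Theta,\ev}(U) \to \B^{\Theta,\fin}(U)$ is a pushout of $\B^{\Xi,\ev} \to \B^\Xi$ in $\Cat^\otimes$. By Proposition~\ref{structured}, a symmetric monoidal functor out of $\B^{\Theta,\ev}(U)$ has a contractible space of extensions to $\B^{\Theta,\fin}(U)$ as soon as it sends the cap of each point of $\Xi$ to a perfect pairing.

Now let $\varphi$ be non-degenerate. The cap of a point $\Theta \leftarrow O \to U$ of $\Xi$ is the norm along $O \to U$ of the tautological form over the trivial covering of $O$. Norms are symmetric monoidal, so $\varphi$ sends this cap to a perfect pairing. The pairing remains perfect under any symmetric monoidal functor out of $\D(U)$. Hence the map
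$$ \D(U) \lrar \D(U) \coprod_{\B^{\Theta,\ev}(U)} \B^{\Theta,\fin}(U) $$
is an equivalence, by Yoneda's lemma. By Lemma~\ref{free} this says that the map from $\D$ to the $G$-symmetric monoidal pushout $\D' = \D \coprod_{\B^{\Theta,\ev}} \B^{\Theta,\fin}$ is an equivalence. Extensions of $\varphi$ are the same as retractions of $\D \to \D'$, so they form a contractible space.
\end{proof}

This completes the proof of Theorem~\ref{main}, since $\B^{\Theta,\fin} = \B^\Theta$ when $G$ is finite.

\begin{proof}[Proof of Theorem~\ref{lie}]
The first assertion follows from Lemma~\ref{ev} and Theorem~\ref{last}. For the second we must show that
$$ \begin{CD}
\Free(\Lambda^{\fin}) @>>> \Free(\Lambda) \\
@VVV @VVV \\
\B^{\Theta,\fin} @>>> \B^\Theta
\end{CD} $$
is a pushout, which we may check at each level $U = G/H$. By~\eqref{split}, the space $P(U,\Lambda)$ is the moduli space of closed $1$-manifolds with a $\Theta$-structure and an $H$-action which is transitive on components. It is the disjoint union of $P(U,\Lambda^{\fin})$ and the moduli space $R$ of $1$-dimensional $H$-orbits with $\Theta$-structure. So Lemma~\ref{free} gives
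$$ \Free(\Lambda)(U) \simeq \Free(\Lambda^{\fin})(U) \times \Sym(R). $$
An infinite orbit in a $1$-dimensional cobordism is a union of closed components, and takes no part in gluing. Hence also
$$ \B^\Theta(U) \simeq \B^{\Theta,\fin}(U) \times \Sym(R). $$
Finite products in $\Cat^\otimes$ are coproducts, so the square is a pushout.

Finally, let $\Theta = O(1)$ and suppose that $G$ is not finite. Then $G$ contains a circle subgroup $H$, which acts on itself preserving the orientation. Thus $R$ is non-empty at the level $G/H$, and $\B^{\Theta,\fin} \to \B^\Theta$ is not an equivalence. Both sides have duals. By Yoneda's lemma, restriction along this functor fails to be an equivalence for some $\D$ with duals.
\end{proof}

\section{The Equivariant Tangle Hypothesis}\label{s-tangles}

Let $M$ be a smooth manifold, whose components may have different dimensions. A \textbf{framed tangle} in $M \times [a,b]$ is a compact neat $1$-dimensional submanifold, together with a homotopy, through fields of lines in $TM \oplus \RR$ along it, from its tangent field to the vertical field $0 \oplus \RR$. Consider the semi-simplicial space whose $r$-simplices are the sequences $t_0 < \dots < t_r$ with a framed tangle in $M \times [t_0,t_r]$ transverse to all the levels $t_i$. (A vertex records a finite set of points with their tangent lines and framings.) This is a quasi-unital semi-Segal space, and so it defines an $\infty$-category $\Tang(M)$; see~\cite{hau}. Geometric operations on tangles will be performed with the heights $t_i$ held fixed. In this way $\Tang$ is functorial in open embeddings and takes disjoint unions to products.

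\begin{thm}[Ayala--Francis~\cite{af2}]\label{af}
For $n \geq 1$ all objects of the $\EE_n$-monoidal $\infty$-category $\Tang(\RR^n)$ are rigid, and evaluation at the origin identifies $\EE_n$-monoidal functors $\Tang(\RR^n) \to \R$ with rigid objects of $\R$.
\end{thm}

The origin carries the constant framing. The theorem is stated in~\cite{af2} for targets in which every object is rigid, and we apply it to the full subcategory of rigid objects.

Let $G$ be finite and $V$ an orthogonal representation, which we identify with its open unit disc. Let $\EE_V$ be the operad of little discs in $V$, an operad in $G$-spaces. An \textbf{$\EE_V$-monoidal $G$-$\infty$-category} is a complete Segal object $\R$ in $\EE_V$-algebras, where equivalences of algebras are detected on all fixed point spaces (compare~\cite{hor}). Equivalently, it is a product preserving presheaf of $\infty$-categories on the free algebras generated by finite $G$-sets. In particular, geometric realizations are computed on each $\R^H$ separately. The free object $\EE_V(\K)$ on a $G$-$\infty$-category $\K$ is obtained by applying the free algebra functor to each degree of the nerve. The actions of $G$ and of little discs on tangles make $\Tang(V)$ an example.

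For a subgroup $H$, let $V_L \subseteq V$ be the set of points whose stabilizer in $H$ is exactly $L$, and put
$$ M_H = \coprod_{(L)} V_L/(N_HL/L). $$
This is a semi-algebraic manifold, so it is the interior of a compact manifold with boundary.

\begin{lem}\label{fixed}
Passing to the quotient gives an equivalence $\Tang(V)^H \simeq \Tang(M_H)$.
\end{lem}

\begin{proof}
Let $W$ be an invariant framed tangle, and $w \in W$ a point with stabilizer $L$. The framing at $w$ is a path of $L$-invariant lines which ends at the vertical line. So $L$ acts trivially on all of these lines, and in particular on $T_wW$. It follows that the stabilizer is locally constant on $W$, that the component of $w$ lies in $V_L \times \RR$, and that its framing is tangent to $V_L \times \RR$. Hence $W/H$ is a framed tangle over $M_H$. Taking preimages gives a continuous inverse in each simplicial degree.
\end{proof}

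We now construct the universal object algebraically, in a form which has the same decomposition. Let $\T = \Tang((-1,1))$, a monoidal $\infty$-category. Consider triples consisting of an $\infty$-category $\K$, a monoidal $\infty$-category $\K'$ and a functor $\K \to \K'$. These are the algebras over the monad
$$ Q(\K,\K') = (\K,\ \EE_1(\K \sqcup \K')). $$
The origin of $(-1,1)$ makes $(*,\T)$ a $Q$-algebra.

For spaces $K$ and $K'$, let $I_M(K,K')$ be the space of finite unordered collections of pairwise disjoint points and smooth embeddings $[-1,1] \to M$, where the points are labelled by $K$ and the embeddings by $K'$. We extend $I_M$ to $\infty$-categories degreewise. It is a right module over $Q$: one restricts an embedding to little intervals, and replaces those labelled by $K$ by their midpoints. Define
$$ J(M) = \big|\, I_M(Q^\bullet(*,\T)) \,\big| $$
to be the two-sided bar construction, realized in $\Cat$. Placing a vertical strand over each point, and the given planar tangle over each embedded interval, defines a natural functor
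$$ c_M: J(M) \lrar \Tang(M). $$
For $M = V$ the same formulas define a map of $\EE_V$-monoidal $G$-$\infty$-categories.

\begin{lem}\label{universal}
The object $J(V)$ has the universal property stated in Theorem~\ref{tangle}. Moreover $J(V)^H \simeq J(M_H)$, and this identifies $c_V^H$ with $c_{M_H}$.
\end{lem}

\begin{proof}
A unit vector $v$ gives a map of operads $\EE_1 \to \EE_V$, by placing discs along the diameter in the direction $v$. This is continuous and equivariant in $v$. So for each $\R$ the $\infty$-category of $G$-functors from the unit sphere,
$$ \Fun_G(S(V),\R) = \lim_{v: G/H \to S(V)} (\R^H,\otimes_v), $$
is monoidal. Together with the diagonal functor from $\R^G$ it forms a $Q$-algebra $\rho(\R)$.

The left adjoint $\lambda$ of $\rho$ sends the free $Q$-algebra on $(\K,\K')$ to $\EE_V(\K \sqcup S(V) \times \K')$. Replace a little disc labelled by $\K$ by its center, and a little disc labelled by $\{v\} \times \K'$ by its diameter in the direction $v$. This gives a map
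$$ \EE_V(\K \sqcup S(V) \times \K') \lrar I_V(\K,\K') $$
which commutes with the left action of $\EE_V$ and the right action of $Q$. It is an equivalence, since both sides shrink equivariantly to the same labelled configuration space. Applying $\lambda$ to the bar resolution of $(*,\T)$ now gives $\lambda(*,\T) \simeq J(V)$.

A map $J(V) \to \R$ is thus an object $x \in \R^G$ together with a compatible family of monoidal functors $\T \to (\R^H,\otimes_v)$ sending the origin to $x$. By Theorem~\ref{af} for $n=1$, the space of such families is a limit of spaces which are contractible or empty, according as $x$ is rigid in $(\R^H,\otimes_v)$ or not. This proves the first assertion.

For the second, consider an $H$-invariant collection in $I_V(K,K')$. If $h \in H$ fixes one point of an embedded interval $\gamma$, then $h\gamma$ meets $\gamma$, and so $h\gamma = \gamma$ as parametrized intervals. The stabilizer is therefore constant along $\gamma$, and the translates of $\gamma$ are equal or disjoint. As for ordinary configuration spaces~\cite{rs}, passing to the quotient gives
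$$ I_V(K,K')^H \cong I_{M_H}(K,K'). $$
This commutes with the action of $Q$ and with the maps to tangles. The claim follows on taking realizations.
\end{proof}

It remains to show that $c_{M_H}$ is an equivalence. We do this by cutting $M_H$ into discs, using the following familiar consequence of rigidity (compare~\cite[Chapter 1, \S 9]{gr}).

\begin{lem}\label{coend}
Let $\A$ be a monoidal $\infty$-category in which all objects are rigid. Let $\M$ be a right and $\N$ a left $\A$-module in $\Cat$. Then $\M \times \N \to \M \otimes_\A \N$ is essentially surjective, and composition gives an equivalence
$$ \int^{a \in \A} \Map(m,m'a) \times \Map(an,n') \stackrel{\simeq}{\lrar} \Map_{\M \otimes_\A \N}(m \otimes n, m' \otimes n'). $$
\end{lem}

\begin{proof}
The tensor product is the realization of $\M \times \A^\bullet \times \N$. This gives essential surjectivity, and shows that $\PSh(\M \otimes_\A \N)$ is the totalization of the presheaf categories. Let $u$ be the functor from $\M \times \N$ to the tensor product. By~\cite[Theorem 4.7.5.2]{lur2} we have $u^*u_! \simeq (d_0)_!d_1^*$, provided that left Kan extension along the faces $d_0$ satisfies base change with respect to all simplicial operators. Evaluating this formula on representable presheaves gives the lemma.

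For an operator which preserves the initial vertex, the square to be checked is the product of the action $\M \times \A \to \M$ with a functor on the remaining factors. Base change holds for such squares. Every operator is a composite of one of these with copies of $d_0$. For $d_0$, base change is the assertion that
$$ \int^{a \in \A} \Map(x,m'a) \times \Map(ab,c) \lrar \Map(xb,m'c) $$
is an equivalence for $x,m' \in \M$ and $b,c \in \A$. If $b^\vee$ is the appropriate dual of $b$ then $\Map(ab,c) \simeq \Map(a,cb^\vee)$, so both sides are $\Map(x,m'cb^\vee)$.
\end{proof}

By a \textbf{collar gluing} we mean a decomposition $M = M_1 \cup M_2$ obtained from a separating hypersurface $\Sigma$ with a closed bicollar $\Sigma \times [-1,1]$. Each $M_i$ is the union of one side of $\Sigma$ with $M_0 = \Sigma \times (-1,1)$. Stacking in the collar direction makes $\Tang(M_0)$ monoidal, and makes $\Tang(M_1)$ and $\Tang(M_2)$ modules over it. The next lemma is an $\infty$-categorical analogue of Cooke's excision theorem for skein categories~\cite{coo}.

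\begin{lem}\label{excision}
For every collar gluing the functor
$$ \Tang(M_1) \otimes_{\Tang(M_0)} \Tang(M_2) \lrar \Tang(M) $$
is an equivalence.
\end{lem}

\begin{proof}
Configurations can be moved out of the bicollar. So the functor is essentially surjective, and it suffices to compare the maps from $m \sqcup n$ to $m' \sqcup n'$, where $m,m'$ lie in the interior of $M \setminus M_2$ and $n,n'$ in the interior of $M \setminus M_1$. We may use tangles in $M \times [0,1]$ which are vertical, with constant framing, near both ends. Let $Y$ be the space of these tangles.

Each object of $\Tang(M_0)$ is a tensor product of single points, and each point lies in a chart $\RR^k \times (-1,1)$. By Theorem~\ref{af} all objects of $\Tang(M_0)$ are rigid. We therefore have to compare $Y$ with the coend of Lemma~\ref{coend}.

Let $Y_{-1} \subseteq Y$ consist of the tangles which meet $(M \setminus M_2) \times [\frac13,1]$ in the constant tangle on $m'$, and $(M \setminus M_1) \times [0,\frac23]$ in the constant tangle on $n$. This inclusion is a homotopy equivalence. To see this, choose smooth functions $\alpha < \beta$ from $M$ to $[0,1]$, with $(\alpha,\beta) = (0,\frac13)$ near $M \setminus M_2$ and $(\alpha,\beta) = (\frac23,1)$ near $M \setminus M_1$. Compress $M \times [0,1]$ vertically onto the region between their graphs, and prolong the ends of the tangle by vertical segments. The compression preserves the vertical line field, so it transports framings. This defines a map $Y \to Y_{-1}$. Linear interpolation between $(0,1)$ and $(\alpha,\beta)$ gives a homotopy from the identity to this map, and the homotopy preserves $Y_{-1}$.

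Let $Y_r$ be the space of tangles in $Y_{-1}$ together with transverse levels $\frac13 < t_0 < \dots < t_r < \frac23$. Cutting at these levels produces a morphism $m \to m'a_0$ over $M_1$, a chain $a_0 \to \dots \to a_r$ over $M_0$, and a morphism $a_rn \to n'$ over $M_2$. The only constraints are that the first piece is constant outside $M_0$ during $[\frac13,t_0]$, and the last during $[t_r,\frac23]$. These can be achieved by stretching a collar of the relevant end, so they do not change the homotopy type. Thus $Y_\bullet$ is degreewise equivalent to the semi-simplicial bar construction computing the coend, and the map $|Y_\bullet| \to Y$ is composition.

Finally, $|Y_\bullet| \to Y_{-1}$ is a weak equivalence by~\cite[Theorem 6.2]{grw}. That theorem applies to an augmented topological flag complex in which $Y_0 \to Y_{-1}$ is surjective and has local sections through every point, and in which every finite set of vertices in a fiber has a common successor. Here the conditions hold because transversality is an open condition and, by Sard's theorem, the transverse levels of a tangle are dense in $(\frac13,\frac23)$.
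\end{proof}

\begin{proof}[Proof of Theorem~\ref{tangle}]
By Lemmas~\ref{fixed} and~\ref{universal} it suffices to show that $c_M$ is an equivalence whenever $M$ is the interior of a compact manifold. Both $J$ and $\Tang$ take disjoint unions to products. If $M$ is a point, both are the discrete category on the two subsets of $M$. If $M = \RR^n$ with $n \geq 1$, then Theorem~\ref{af} and Lemma~\ref{universal} for the trivial group give them the same universal property, and $c_M$ preserves the generator.

The functor $\Tang$ takes collar gluings to relative tensor products by Lemma~\ref{excision}. So does $I_M(K,K')$ as a functor of $M$. Indeed it is the space of configurations in $M$ with labels in the bundle $K \sqcup S(TM) \times K'$. This is the factorization homology of a free disc algebra, and factorization homology takes collar gluings to relative tensor products~\cite[Proposition 5.5 and Lemma 3.18]{af1}. Passing from simplicial spaces to $\infty$-categories and taking geometric realizations both commute with relative tensor products. Hence $J$ has the same property.

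Thus, for a collar gluing, $c_M$ is an equivalence if $c_{M_0}$, $c_{M_1}$ and $c_{M_2}$ are. By induction on $k$ this proves the claim for $S^k \times \RR^{n-k}$. Induction on the number of handles then proves it for $M$.
\end{proof}

\section{From Dimension $1$ to Dimension $n$}\label{s-higher}

In \S\ref{s-equivariant} the quotient of a $1$-manifold was treated as a manifold with singular points. The same can be done in every dimension, once the corresponding non-equivariant theorem is available.

Recall from~\cite[\S 4.3]{lur1} that an $n$-dimensional \textbf{singularity datum} consists of spaces $X_0,\dots,X_n$, a vector bundle $\zeta_k$ of rank $n-k$ on each $X_k$, and for $k \geq 1$ a family of links $\{E_x\}_{x \in X_k}$. Each link is a closed $(k-1)$-manifold with singularities of the types $X_0,\dots,X_{k-1}$, its tangent bundle being stabilized by $\zeta_k \oplus \RR$. In a manifold with these singularities the stratum of codimension $k$ maps to $X_k$. Its tangent bundle is identified with the pullback of $\zeta_k$, and a neighborhood of it with the bundle of cones on the links. Let $\Bord^{\leq k}$ be the cobordism $(\infty,n)$-category of such manifolds with strata of codimension at most $k$. It is symmetric monoidal with duals.

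\begin{thm}[Lurie {\cite[Theorems 2.4.18 and 4.3.11]{lur1}}]\label{sing}
Let $\CC$ be a symmetric monoidal $(\infty,n)$-category with duals. Evaluation at points identifies symmetric monoidal functors $\Bord^{\leq 0} \to \CC$ with $O(n)$-equivariant families of objects of $\CC$ indexed by the frame bundle of $\zeta_0$. For $k \geq 1$, evaluation at cones identifies the extensions of $Z: \Bord^{\leq k-1} \to \CC$ to $\Bord^{\leq k}$ with $O(n-k)$-equivariant families of $k$-morphisms $1 \to Z(E_x)$ indexed by the frame bundle of $\zeta_k$.
\end{thm}

In each case the answer is the space of sections of a local system on $X_k$, naturally in the singularity datum.

\begin{proof}[Proof of Theorem~\ref{higher}]
Symmetric monoidal $(\infty,n)$-categories with duals form a presentable semiadditive $\infty$-category. We take colimits and free objects in it. Lemma~\ref{free} then holds with the same proof, where $\K$ is an $(\infty,n)$-category and $\Sym$ is replaced by the free functor.

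Let $X = \Theta/O(n)$, with its $G$-vector bundle $\zeta$, and fix a finite $G$-set $U$. For a point $X \leftarrow O \to U$ of $P(U,X)$, the pullback of $\zeta$ to $O$ splits into the part fixed by the stabilizers and its orthogonal complement $\nu$. Let $X_k(U,\Theta) \subseteq P(U,X)$ be the union of the components on which $\nu$ has rank $k$. The fixed part defines a bundle $\zeta_k$ on this space, and we take the links to be $S(\nu)/G$. All strata of these links have codimension less than $k$, so we obtain a singularity datum.

By the slice theorem, the quotient of a $G$-manifold over $U$ with $\Theta$-structure has singularities of exactly this kind. Conversely, a stratum mapping to $X_k(U,\Theta)$ carries a bundle of orbits with the vector bundle $\nu$ on its total space, and the $G$-manifold is recovered by gluing in the disc bundles of $\nu$ for $k = 0,1,\dots,n$ (see~\cite{dav}). Spaces of equivariant tubular neighborhoods are contractible, so these constructions are inverse equivalences of moduli spaces, also relative to boundaries and corners. Thus $\B^\Theta_n(U)$ is the category $\Bord^{\leq n}$ of this datum.

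The space $X_k(U,\Theta)$ is a natural summand of $P(U,\Theta/O(n))$, so it preserves colimits in $\Theta$. Sections of a local system over a colimit of spaces form the limit of the spaces of sections. By Theorem~\ref{sing} and induction on $k$, it follows that $\Map^\otimes(\Bord^{\leq k},\CC)$ takes colimits in $\Theta$ to limits. Hence $\Theta \mapsto \B^\Theta_n(U)$ preserves colimits for each $U$, and by Lemma~\ref{free} so does $\Theta \mapsto \B^\Theta_n$. The functor $\Theta \mapsto \Map^\otimes_G(\B^\Theta_n,\D)$ is therefore represented by a presheaf $\wtl{\D}$.

To compute its values, let $\Theta = G \times_H \Fr(V)$, so that $X = G/H$. If $V$ is trivial then $X_0(U,\Theta) = P(U,G/H)$, the bundle $\zeta_0$ is trivialized, and the other $X_k$ are empty. By Theorem~\ref{sing} and Lemma~\ref{free}, the point defines an equivalence $\Free(G/H) \simeq \B^\Theta_n$. This proves (1).

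For (2), let $E$ be the universal $H$-space for the family of proper subgroups, and put
$$ \Theta' = G \times_H (E \times \Fr(V)), \qquad X' = G \times_H E. $$
By the first part, the limit in the statement is $\Map^\otimes_G(\B^{\Theta'}_n,\D)$. Let $C_k$ be the free $k$-morphism, and choose a basis of $V^H$. The disc $D(V')$ defines a map of $G$-$(\infty,n)$-categories $X \times C_k \to \B^\Theta_n$. Its restrictions to $X \times \partial C_k$ and to $X' \times C_k$ come compatibly from $\B^{\Theta'}_n$, since only proper subgroups of $H$ occur there as stabilizers. We obtain a square
$$ \begin{CD}
\Free\big(X \times \partial C_k \coprod_{X' \times \partial C_k} X' \times C_k\big) @>>> \Free(X \times C_k) \\
@VVV @VVV \\
\B^{\Theta'}_n @>>> \B^\Theta_n.
\end{CD} $$

Separating the spans $G/H \leftarrow O \to U$ whose left leg is invertible gives $P(U,X) \simeq P(U,X') \sqcup U^H$. By Lemma~\ref{free}, at the level $U$ the top map freely adjoins one $k$-morphism for each point of $U^H$. The singularity data of $\Theta'$ and $\Theta$ are empty in codimension greater than $k$, agree in codimension less than $k$, and differ in codimension $k$ by the finite set $U^H$. By Theorem~\ref{sing} the bottom map freely adjoins the same $k$-morphisms. So the square is a pushout, and mapping it into $\D$ gives (2).
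\end{proof}

\end{document}
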